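\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqbar}{\overline{\F}_q}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Short proofs for codes and totally split towers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

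\begin{abstract}
  Couvreur, Lebacque and Perret proved a lower bound for the minimum
  distance of codes from surfaces, and a cohomological criterion for
  the existence of an infinite \'etale $\ell$--tower in which given
  points split totally. Their proof of the criterion uses the marked
  \'etale site, absolute purity and class field theory. We give a
  short proof that uses none of these. It applies in any dimension,
  allows singularities, and allows $\ell$ to be the characteristic.
  We also shorten the proof of the distance bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two ingredients produce asymptotically good codes from curves. One is
Goppa's bound $d \geq n-\deg G$ for the minimum distance \cite{Goppa}.
The other is a supply of curves with many rational points. Serre
\cite{Serre83} obtained such curves over every finite field from
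unramified towers in which some rational points split totally; see
also \cite{EHKPWZ}. These towers are shown to be infinite by the
Golod--Shafarevich inequality \cite{GS}.

The two main results of Couvreur, Lebacque and Perret \cite{CLP} carry
these ingredients over to a surface $X$. The first
\cite[Theorem~1.10]{CLP} is the bound $d \geq n-\Gamma\cdot G$, where
$\Gamma$ is a linear system interpolating the evaluation points. The
second \cite[Theorem~2.7]{CLP} says that $X$ has an infinite \'etale
$\ell$--tower, totally split over a finite set $T$, when the Galois
invariants of $\HH^1(\Xbar,\F_\ell)$ are large enough compared to $T$
and to those of $\HH^2(\Xbar,\F_\ell)$.

The second result has by far the heavier proof, and we know of no
other proof of it in the literature. It takes place on Schmidt's
marked \'etale site \cite{Schmidt}, studied for curves in \cite{LS}.
The cohomology of this site is computed by excision and Gabber's
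purity theorem, and its first group is determined by the class field
theory of surfaces.

Several earlier works are closer in method to what follows. It is
classical that a place is forced to split by killing its Frobenius,
at the price of one relation. Hajir, Maire and Ramakrishna \cite{HMR}
use this systematically for number fields. Counting relations by a
five term exact sequence is classical too \cite[I.4.3]{SerreCG}.
Recently, Keller and Pagano \cite{KP} and Chenal \cite{Chenal}
constructed Golod--Shafarevich towers of arithmetic surfaces over
$\mathbf Z$. The former work, as we shall, with the second cohomology
of a finite Galois group.

\subsection*{Our contribution}
In \S~\ref{sec:codes}, we prove the distance bound one irreducible
curve at a time. This removes the general position argument from a
proof which was already elementary.

The main simplification is in \S~\ref{sec:towers}, where we prove the
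criterion with ordinary \'etale cohomology in degrees at most two. The
marked site and its local and global computations are replaced by one
observation: \emph{if the tower stops, then a Galois invariant
character of its last floor is determined by its values at $\sharp T$
Frobenius elements}. Class field theory is replaced by a trace to the
projective line. The resulting criterion has the same constants as in
\cite{CLP}, and holds for every proper geometrically connected scheme
and every prime $\ell$. No result of \cite{CLP} is used. The
Golod--Shafarevich inequality, which is quoted there, is proved here
for completeness.

\subsection*{Note}
Statements of \cite{CLP} are numbered as in its arXiv version.

\section{Codes from surfaces}\label{sec:codes}

\subsection{Context and notation}
Let $X$ be a smooth projective geometrically connected surface over
$\Fq$, and let $\Xbar$ be its base change to $\Fqbar$. Fix a set $\cP$
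of $n\geq 1$ rational points and a divisor $G$ on $X$ with support
disjoint from $\cP$. The associated code is
\[
  C(X,\cP,G)=\{(f(P))_{P\in\cP} \mid f\in \HH^0(X,G)\}\subseteq \Fq^n .
\]
Its minimum distance $d$ is the least number of nonzero coordinates of
a nonzero codeword.

\begin{defn}[\cite{CLP}]
  A linear system $\Gamma$ on $\Xbar$ is \emph{$\cP$--interpolating}
  if the subsystem $\Gamma-\cP$ of its members passing through all the
  points of $\cP$ is non empty and has a finite base locus.
\end{defn}

\subsection{The lower bound for the minimum distance}
The argument below is the usual one showing that a linear system
without fixed curve is nef. Counting zeros component by component is
also common for codes from surfaces, see for instance \cite{ABHP}.

\begin{thm}\label{thm:bound}
  If $\Gamma$ is $\cP$--interpolating, then $d\geq n-\Gamma\cdot G$.
\end{thm}

\begin{proof}
  An irreducible curve $C\subset\Xbar$ is not in the base locus of
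  $\Gamma-\cP$, so some $E\in\Gamma-\cP$ does not contain it. Hence
  $|\cP\cap C|\leq E\cdot C=\Gamma\cdot C$. Given
  $f\neq 0$ in $\HH^0(X,G)$, write $(f)+G=\sum m_iC_i$ on $\Xbar$, with
  $C_i$ irreducible and $m_i\geq 1$. The number of zeros of $f$ in
  $\cP$ is at most
  \[
    \sum m_i\,|\cP\cap C_i|\leq \sum m_i\,\Gamma\cdot C_i=\Gamma\cdot G.
    \qedhere
  \]
\end{proof}

\begin{rem}
  The same proof lifts the bound along a finite morphism
  $\varphi:Y\to X$ of such surfaces. For an irreducible curve $C$ on
  $\overline Y$, choose $E\in\Gamma-\cP$ not containing the curve
  $\varphi(C)$, and use $\varphi^*E$. If $\cQ\subseteq Y(\Fq)$ lies
  above $\cP$, then $C(Y,\cQ,\varphi^*G)$ has minimum distance at least
  $|\cQ|-(\deg\varphi)\,\Gamma\cdot G$.
\end{rem}

\section{Infinite \'etale towers}\label{sec:towers}

\subsection{Context and notation}
Let now $X$ be a proper geometrically connected scheme over $\Fq$, let
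$T$ be a finite set of closed points of $X$, and let $\ell$ be a prime.

\medskip
\noindent\textbf{Caution.}
The setting of \cite{CLP} is the case where $X$ is a smooth projective
surface and $\ell\nmid q$. We make none of these assumptions.

\subsubsection{The group of the tower}
Put $\pi=\pi_1(X)$. For each closed point $x$, choose a Frobenius
element $F_x\in\pi$; it is unique up to conjugacy. The point $x$ splits
totally in a finite \'etale cover exactly when $F_x$ acts trivially on
the corresponding finite $\pi$--set. Let $N$ be the intersection of
the open normal subgroups of $\pi$ that have $\ell$--power index and
contain $F_x$ for all $x\in T$. Then
\[
  \Pi:=\pi/N
\]
is the Galois group of the maximal \'etale pro--$\ell$ cover of $X$ in
which $T$ splits totally. It is the group $\pi_1(X,T)(\ell)$ of
\cite{CLP}.

\begin{nota}
  For a scheme or a profinite group $Z$, we write $\HH^i(Z)$ for its
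  \'etale or continuous cohomology with coefficients in $\F_\ell$, and
  $h^i(Z)$ for the dimension of this space. A \emph{character} is a
  continuous homomorphism to $\F_\ell$. With
  $G_{\Fq}=\mathrm{Gal}(\Fqbar/\Fq)$, we put
  \[
    a=\dim \HH^1(\Xbar)^{G_{\Fq}},\qquad b=\dim \HH^2(\Xbar)^{G_{\Fq}}.
  \]
  Finally, $\CH_0(X)$ is the group of zero-cycles modulo rational
  equivalence, and $r_T$ is the dimension of the span of $T$ in
  $\CH_0(X)/\ell$.
\end{nota}

\subsubsection{Basic properties of \'etale cohomology}
We use the following standard facts. All schemes are noetherian.
\begin{itemize}
\item[(E1)] If $Z$ is connected, then $\HH^1(Z)$ is the space of
  characters of $\pi_1(Z)$ \cite[III.4]{Milne}. Since $X$ is proper,
  the groups $\HH^i(\Xbar)$ are finite \cite[VI.2.8]{Milne}.
\item[(E2)] A Galois \'etale cover $Y\to X$ with finite or profinite
  group $\Delta$ has a Hochschild--Serre spectral sequence
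  $\HH^i(\Delta,\HH^j(Y))\Rightarrow \HH^{i+j}(X)$
  \cite[III.2.20--21]{Milne}.
\item[(E3)] A finite flat morphism $f:Z\to S$ has a trace
  $f_*\F_\ell\to\F_\ell$. On a stalk, it is the sum over the points of
  the geometric fibre, counted with their multiplicities. It induces
  a map $\Tr_f:\HH^1(Z)\to\HH^1(S)$ which commutes with base change on
  $S$ \cite[XVII, 6.2.3]{SGA4}.
\end{itemize}

\subsection{An upper bound for the number of relations}

\begin{lem}\label{lem:descent}
  We have $h^1(X)=a+1$ and $h^2(X)=a+b$.
\end{lem}

\begin{proof}
  The group $G_{\Fq}\simeq\widehat{\mathbf Z}$ has cohomological
  dimension one, so (E2) for $\Xbar\to X$ gives exact sequences
  \[
    0\to \HH^1(G_{\Fq},\HH^{i-1}(\Xbar))\to \HH^i(X)\to
    \HH^i(\Xbar)^{G_{\Fq}}\to 0 .
  \]
  For a finite module $M$, the spaces $M^{G_{\Fq}}$ and
  $\HH^1(G_{\Fq},M)$ are the kernel and the cokernel of
  $\mathrm{Frob}-1$, so they have the same dimension. Take $i=1,2$ and
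  use $\HH^0(\Xbar)=\F_\ell$.
\end{proof}

The next statement is the one that replaces the marked site.

\begin{prop}\label{prop:relations}
  If $\Pi$ is finite, then $h^2(\Pi)-h^1(\Pi)\leq b+\sharp T-1$.
\end{prop}

\begin{proof}
  Let $Y\to X$ be the connected Galois cover with group $\Pi$, so that
  $\pi_1(Y)=N$. The five term exact sequence of (E2) reads
  \[
    0\to \HH^1(\Pi)\to \HH^1(X)\to \HH^1(Y)^{\Pi}\to
    \HH^2(\Pi)\to \HH^2(X).
  \]
  An element $\chi$ of $\HH^1(Y)^\Pi$ is a character of $N$ invariant
  under conjugation by $\pi$. Its kernel is therefore an open normal
  subgroup of $\pi$ of $\ell$--power index. The elements $F_x$,
  $x\in T$, belong to $N$. If $\chi$ kills them all, then
  $\ker\chi\supseteq N$ by the definition of $N$, that is, $\chi=0$.
  Thus $\dim\HH^1(Y)^\Pi\leq\sharp T$. The exact sequence and
  Lemma~\ref{lem:descent} now give
  \[
    h^2(\Pi)-h^1(\Pi)\leq h^2(X)-h^1(X)+\sharp T=b-1+\sharp T.\qedhere
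  \]
\end{proof}

\begin{exmp}
  For a smooth projective curve, $b=1$ if $\ell\mid q-1$ and $b=0$
  otherwise. Proposition~\ref{prop:relations} is then the inequality
  behind Serre's towers \cite{Serre83}.
\end{exmp}

\subsection{A lower bound for the number of generators}
For $\chi\in\HH^1(X)$ and a closed point $x$, put $\chi(x)=\chi(F_x)$,
and extend $\chi$ to zero-cycles by linearity. We use the same notation
on curves. The following lemma is the easy half of unramified
reciprocity, which goes back to Lang \cite{Lang} in higher dimension.
We prove it by the transfer argument familiar from rigidity theorems,
as in \cite{SV}.

\begin{lem}\label{lem:reciprocity}
  Every $\chi\in\HH^1(X)$ vanishes on the zero-cycles that are
  rationally equivalent to zero.
\end{lem}

\begin{proof}
  These cycles are generated by those of the form
  $\nu_*(f^*[0]-f^*[\infty])$, where $\nu:C\to X$ is the normalisation
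  of an integral closed curve in $X$ and $f:C\to\PP^1_{\Fq}$ is finite,
  hence flat \cite[\S\S1.3--1.4]{Fulton}. Put $\psi=\nu^*\chi$. If
  $x=\nu(c)$ and $m=[\kappa(c):\kappa(x)]$, then $\nu_*c=mx$ and $F_c$
  maps to a conjugate of $F_x^m$. Hence $\chi(\nu_*c)=\psi(c)$, and we
  have to show that $\psi(f^*[0])=\psi(f^*[\infty])$.

  Let $y\in\PP^1(\Fq)$ and write $f^*[y]=\sum e_c\,c$. Base change to
  $y$ in (E3) gives
  \[
    (\Tr_f\psi)|_y=\sum e_c\cores_{\kappa(c)/\Fq}(\psi|_c).
  \]
  On characters, corestriction is composition with the transfer. The
  transfer raises the Frobenius of $\Fq$ to the power
  $[\kappa(c):\Fq]$, which yields the Frobenius of $\kappa(c)$.
  Therefore
  \[
    (\Tr_f\psi)(y)=\sum e_c\,\psi(c)=\psi(f^*[y]).
  \]
  As $\PP^1$ is simply connected over $\Fqbar$, the class $\Tr_f\psi$
  comes from $\mathrm{Spec}\,\Fq$. So it has the same value at all
  rational points, in particular at $0$ and $\infty$.
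\end{proof}

\begin{cor}\label{cor:generators}
  We have $h^1(\Pi)\geq a+1-r_T$.
\end{cor}

\begin{proof}
  The space $\HH^1(\Pi)$ consists of the $\chi\in\HH^1(X)$ that vanish
  on $T$. By Lemma~\ref{lem:reciprocity}, each $\chi\in\HH^1(X)$
  defines a linear form on $\CH_0(X)/\ell$. Vanishing on $T$ thus
  imposes at most $r_T$ linear conditions on a space of dimension
  $h^1(X)=a+1$.
\end{proof}

\subsection{The Golod--Shafarevich criterion}
We recall the inequality of \cite{GS}, in the sharp form due to
Gasch\"utz and Vinberg. The proof is a dual version of the classical
filtration argument \cite{Roquette}. A reader who quotes the inequality,
as is done in \cite{CLP}, may go directly to Theorem~\ref{thm:tower}.

\begin{lem}\label{lem:GS}
  If $\Delta$ is a finite $\ell$--group with $h^1(\Delta)\geq 2$, then
  $h^2(\Delta)>h^1(\Delta)^2/4$.
\end{lem}

\begin{proof}
  Put $g=h^1(\Delta)$ and $s=h^2(\Delta)$. Let $I$ be the augmentation
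  ideal of $R=\F_\ell[\Delta]$. For a finite $R$--module $M$, let
  $Z^1(M)$ be the space of $1$--cocycles $\Delta\to M$. We claim that
  \begin{equation}\label{eq:cocycles}
    \dim Z^1(M)\geq g\dim M-s\dim IM .
  \end{equation}
  If $IM=0$, this is an equality. Otherwise the $\ell$--group $\Delta$
  acts trivially on some line $L\subseteq IM$, and the exact sequence
  \[
    0\to Z^1(L)\to Z^1(M)\to Z^1(M/L)\to \HH^2(\Delta,L)
  \]
  gives $\dim Z^1(M)\geq\dim Z^1(M/L)+g-s$. The claim follows by
  induction on $\dim M$.

  Define submodules of $R$ by $M_0=0$ and
  $M_{j+1}=\{m\in R\mid Im\subseteq M_j\}$, and put $c_j=\dim M_j$.
  Then $M_1=R^\Delta$ and $c_1=1$. Since $\HH^1(\Delta,R)=0$, a cocycle
  with values in $M_j$ has the form $\sigma\mapsto(\sigma-1)m$ with
  $m\in R$, and necessarily $m\in M_{j+1}$. Hence
  $Z^1(M_j)\simeq M_{j+1}/M_1$, and \eqref{eq:cocycles} yields
  \[
    c_{j+1}>g\,c_j-s\,c_{j-1}\qquad (j\geq 1).
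  \]
  Put $u=g/2\geq 1$ and suppose that $s\leq u^2$. Then
  $c_{j+1}-uc_j>u(c_j-uc_{j-1})$. As $c_1-uc_0=1$, induction gives
  $c_{j+1}>uc_j\geq c_j$ for all $j$. This contradicts
  $c_j\leq\dim R$.
\end{proof}

\begin{thm}\label{thm:tower}
  Let $X$ be a proper geometrically connected scheme over $\Fq$, let
  $T$ be a finite set of closed points, and let $\ell$ be a prime. If
  \[
    \dim \HH^1(\Xbar,\F_\ell)^{G_{\Fq}}\geq
    r_T+1+2\sqrt{\dim \HH^2(\Xbar,\F_\ell)^{G_{\Fq}}+\sharp T},
  \]
  then $\Pi=\pi_1(X,T)(\ell)$ is infinite.
\end{thm}

\begin{proof}
  Put $g=h^1(\Pi)$. By Corollary~\ref{cor:generators} and the
  hypothesis, $g-2\geq 2\sqrt{b+\sharp T}$; in particular $g\geq 2$.
  If $\Pi$ were finite, Proposition~\ref{prop:relations} would give
  \[
    h^2(\Pi)\leq g-1+b+\sharp T\leq g-1+\frac{(g-2)^2}{4}=\frac{g^2}{4},
  \]
  contrary to Lemma~\ref{lem:GS}.
\end{proof}

\begin{rem}
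  A strictly decreasing sequence of open normal subgroups of $\Pi$
  then gives an infinite tower of connected Galois \'etale covers of
  $X$, of $\ell$--power degrees, in which $T$ splits totally. If $T$
  contains a rational point, each cover has a rational point, and so
  is geometrically connected.
\end{rem}

\subsection{Comparison with the previous proof}
The two proofs share Lemma~\ref{lem:descent} and the final use of the
Golod--Shafarevich inequality. In between, \cite{CLP} establishes two
equalities, where we prove only the two inequalities that are needed.

The first equality gives $h^2-h^1$ for the marked site. It requires the
construction of the site, its excision and Hochschild--Serre sequences,
and the computation by purity of local cohomology at the points of $T$
\cite[2.1--2.5]{CLP}. Proposition~\ref{prop:relations} takes the place
of all this. The second equality is $h^1(\Pi)=a+1-r_T$. It rests on the
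class field isomorphism $\CH_0(X)/\ell\simeq\pi^{\mathrm{ab}}/\ell$,
whereas Corollary~\ref{cor:generators} needs only that this map is well
defined. The assumptions that $X$ is smooth and that $\ell\nmid q$
disappear along with purity and class field theory.

\section{An open problem}
The surfaces to which the criterion is applied in \cite{CLP} are
products of curves, whose towers are accounted for by the factors. Our
proof does not by itself provide other surfaces. It does show where
the estimate can be improved: in Proposition~\ref{prop:relations},
only the image of $\HH^2(\Pi)$ in $\HH^2(X)$ matters. \emph{Can this
image be bounded well enough to produce totally split towers of
surfaces that do not come from curves, and that give asymptotically
good codes through Theorem~\ref{thm:bound}?}

\end{document}
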